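\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Exponential Lower Bound for\\
2-Query Relaxed Locally Decodable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Relaxed Locally Decodable Code (RLDC) lets one recover a message bit from a
few queries to a codeword, with the option of reporting failure if the codeword
has been corrupted. Block, Blocki, Cheng, Grigorescu, Li, Zheng, and Zhu
(CCC 2023) showed that binary RLDCs with two queries, adaptive or not, have
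exponential length. Their proof classifies the decoder's queries, applies a
random restriction to the message, and then calls on the Kerenidis--de Wolf
lower bound for standard locally decodable codes.

We give a self-contained proof of the same theorem in two short lemmas. The main
step runs the decoder on a splice of two random codewords, and uses the fact
that two independent copies of a random bit agree with probability at least
$1/2$. The other step is a standard trace computation. Adaptivity needs no
separate treatment, and the argument extends to imperfect completeness.
\end{abstract}

\section{Introduction}

A Locally Decodable Code (LDC) \cite{KT00} encodes $n$ message bits into $m$
codeword bits so that any one message bit can be recovered from a few queries,
even after a constant fraction of the codeword has been corrupted. With two
queries this forces $m=2^{\Omega(n)}$ \cite{KdW04}. Ben-Sasson, Goldreich,
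Harsha, Sudan, and Vadhan \cite{BGHSV06} proposed letting the decoder answer
``$\bot$'' on corrupted words. We state their notion in the form used in
\cite{BBC23}, writing bits as $\pm1$.

\begin{definition}\label{def:rldc}
A map $C\colon\pmo^n\to\pmo^m$ is a \emph{weak $(q,\delta,\alpha)$-RLDC} if
some randomized decoder, given $i\in[n]$ and at most $q$ queries to a word
$y\in\pmo^m$, has the following properties for every message $x$ and every $i$.
\begin{enumerate}
\item (Perfect completeness) If $y=C(x)$, the output is $x_i$ with
probability $1$.
\item (Relaxed decoding) If $y$ and $C(x)$ differ in at most $\delta m$
positions, the output lies in $\{x_i,\bot\}$ with probability at least
$\alpha$.\footnote{The wording in \cite{BBC23} refers to a unique nearby
codeword. The proof there uses the condition as we state it, which is also the
definition in \cite{GKMM25,CLM26}. Exempting all words with several nearby
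codewords would let the identity map qualify vacuously.}
\end{enumerate}
The decoder is \emph{adaptive} if a query may depend on earlier answers.
\end{definition}

For large constant $q$, the relaxation permits length $n^{1+O(1/q)}$
\cite{BGHSV06,AS21}. Gur and Lachish \cite{GL21} proved superlinear lower bounds
for constant $q$, and asked whether $q=2$ forces exponential length. The main
theorem of Block et al.\ \cite[Theorem 1]{BBC23} says that it does. That theorem
is also the subject of their later full version \cite{BBC26}.

\subsection{Our results}

We give a new proof of the theorem of Block et al., for arbitrary (possibly
nonlinear) codes, adaptive decoders, and all $\delta,\eps>0$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Every weak adaptive $(2,\delta,1/2+\eps)$-RLDC $C\colon\pmo^n\to\pmo^m$
satisfies
\[
m\;\ge\;\tfrac12\exp\!\left(\delta^2\eps^2n/32\right).
\]
\end{restatable}

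The proof relies on no earlier result about codes or random matrices. In
particular, it does not assume the lower bound for standard LDCs. It uses
completeness at a single point, and adjusting that point gives a partial answer
to a question of \cite{BBC23,BBC26} about imperfect completeness.

\begin{restatable}{proposition}{impprop}\label{prop:imperfect}
Suppose $C$ satisfies Definition~\ref{def:rldc} with $q=2$, except that on
uncorrupted codewords the decoder is only required to be correct with
probability at least $c$. If $\eps:=c^2/2-(1-\alpha)$ is positive, then
$m\ge\frac12\exp(\delta^2\eps^2n/32)$.
\end{restatable}

\subsection{Overview of techniques}

\paragraph{Splicing two codewords.}
Fix $i$ and a set $S$ of at most $\delta m$ positions. Draw independent messages
$x$ and $z$, and give the decoder the word that equals $C(z)$ on $S$ and $C(x)$
elsewhere. How often does it output $z_i$? If $x_i\ne z_i$, this is the wrong
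bit for a word close to $C(x)$, so the probability is at most $1/2-\eps$. If
$x_i=z_i$, the two codewords agree at the first query at least half of the time.
When they do, both answers are consistent with whichever codeword supplies the
second answer, and the decoder must output $z_i$. The gap of $\eps$ shows that
one or two bits of $C(x)$ outside $S$ have a product correlated with $x_i$.

\paragraph{From correlations to length.}
As $S$ was arbitrary, we can greedily collect $\delta m/2$ disjoint correlated
sets for each $i$. We record them in a signed matching matrix $A_i$ of size
$2m$. The correlations give $\sum_i x_iA_i$ an expected top eigenvalue of
$\Omega(\delta\eps n)$. A trace computation shows that this needs exponential
dimension.

\paragraph{Comparison with the earlier proof.}
The proof in \cite{BBC23,BBC26} studies the codeword bits that become constant
when one message bit is fixed. It analyzes the decoder's truth tables according
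to which queries hit such bits, controls their number by a random restriction
and double counting, and builds a standard decoder for the restricted code. It
then repeats the query analysis for adaptive decoders and applies \cite{KdW04}.
Here Lemma~\ref{lem:splice} takes the place of that entire reduction, and
Lemma~\ref{lem:trace} takes the place of the appeal to \cite{KdW04}.

\section{Open Questions}

\paragraph{Weaker decoders.}
Proposition~\ref{prop:imperfect} covers $c=\alpha=3/4$ but not $c=\alpha=2/3$.
Is the length exponential for all constants with $c+\alpha>1$?

\paragraph{Larger alphabets.}
Two independent copies of a symbol from $\Sigma$ may agree with probability only
$1/|\Sigma|$. Can a different splice handle $\alpha=1/2+\eps$ over every
alphabet of constant size?

\subsection{Further discussion about related work}

\paragraph{From relaxed to standard decoding.}
Overwriting a small set of positions with another codeword is already a step in
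\cite{BBC23}. The closest precedent for our argument is due to Grigorescu,
Kumar, Manohar, and Mon \cite{GKMM25}. They overwrite the frequently queried
positions using a random codeword from a suitable subspace, and show that a
\emph{linear} RLDC with $1-\alpha<2^{-\lfloor q/2\rfloor}$ is an LDC. For $q=2$
this is the same threshold as ours. They also treat imperfect completeness for
linear codes. Cheng, Li, and Mao \cite{CLM26} resample those positions and
thereby allow nonlinear codes, but need a non-adaptive decoder with
$1-\alpha<2^{-q}$, which for two queries means $\alpha>3/4$. Neither result
gives Theorem~\ref{thm:main} in full. What we add is the comparison of the cases
$x_i=z_i$ and $x_i\neq z_i$ through a collision at the first query, which needs
neither linearity nor non-adaptivity.

\paragraph{Lower bounds for standard LDCs.}
The second half of our proof is known, and is included to keep the paper
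self-contained. Matchings of useful query sets go back to Katz and Trevisan
\cite{KT00}, and the passage to products of codeword bits appears, for example,
in \cite{BRdW08}. Bri\"et \cite{Bri16} derives the two-query LDC bound from a
matrix inequality of Tomczak-Jaegermann \cite{TJ74}. Lemma~\ref{lem:trace} is a
form of that inequality, proved by the usual expansion of trace moments.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:imperfect} proves
Proposition~\ref{prop:imperfect}.

\section{Preliminaries}\label{sec:prelim}

Random messages are uniform in $\pmo^n$. We write $C_j(x)$ for the $j$-th bit of
$C(x)$, and $C_Q(x)=\prod_{j\in Q}C_j(x)$ for $Q\subseteq[m]$, with
$C_\varnothing=1$. The operator norm of a matrix $A$ is $\|A\|$.

Once its index $i$ and its coins are fixed, a two-query decoder is a decision
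tree $T\colon\pmo^m\to\{1,-1,\bot\}$. It reads a position $j$, receives an
answer $a$, reads a position $k_a$, and produces an output. We allow repeated
and dummy queries, so every path has exactly two. Since there are finitely many
messages, perfect completeness says that with probability $1$ the random tree
$T$ satisfies $T(C(x))=x_i$ for all $x$.

\section{Lower Bounds for 2-Query Hamming RLDCs}

\subsection{The lower bound for adaptive decoders}\label{sec:main}

Let $C$ be a weak adaptive $(2,\delta,1/2+\eps)$-RLDC. Call a set
$Q\subseteq[m]$ \emph{good for $i$} if
\[
|Q|\le2\qquad\text{and}\qquad\bigl|\E_x[x_i\,C_Q(x)]\bigr|\ge\eps/2 .
\]
Good sets are nonempty, because $\E[x_i]=0$. The first lemma says that no small
set of positions meets all of them.

\begin{lemma}\label{lem:splice}
For every $i\in[n]$ and every $S\subseteq[m]$ with $|S|\le\delta m$, some set
that is good for $i$ is disjoint from $S$.
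\end{lemma}

\begin{proof}
Draw independently two messages $x,z$ and the decoder's tree $T$ for index $i$.
Define the word $y$ by
\[
y_j=\begin{cases}C_j(z)&\text{if }j\in S,\\ C_j(x)&\text{if }j\notin S.\end{cases}
\]
It differs from $C(x)$ in at most $\delta m$ positions, so relaxed decoding gives
\begin{equation}\label{eq:differ}
\Pr[\,T(y)=z_i\mid x_i\ne z_i\,]\le\tfrac12-\eps .
\end{equation}

Next condition on $T$ and on $x_i=z_i=b$, and let $j$ be the first query of $T$.
The bits $C_j(x)$ and $C_j(z)$ are independent, and equal $1$ with the same
probability $p$. So they agree with probability $p^2+(1-p)^2\ge1/2$. When they
agree, $T$ receives the same first answer on $y$, $C(x)$, and $C(z)$, and
therefore makes the same second query $k$. As $y_k$ is either $C_k(x)$ or
$C_k(z)$, the output $T(y)$ is either $T(C(x))$ or $T(C(z))$. Both equal $b$ by
perfect completeness. Hence
\begin{equation}\label{eq:agree}
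\Pr[\,T(y)=z_i\mid x_i=z_i\,]\ge\tfrac12 .
\end{equation}

Let $g=1$ if $T(y)=z_i$, and $g=-1$ otherwise. Then $\E[x_iz_ig]$ is the
probability in \eqref{eq:agree} minus the probability in \eqref{eq:differ}, so
it is at least $\eps$. We may therefore fix $z$ and $T$ so that
$|\E_x[x_ig]|\ge\eps$.

Now $g$ is a function of $x$ alone, and the bits of $y$ in $S$ are constants.
Splitting on the first answer $a=y_j$, we can write
\[
g=\frac{1+a}{2}\,u+\frac{1-a}{2}\,v=\frac12\,(u+au+v-av),
\]
where $u$ and $v$ are $\pm1$-valued functions of the single bits $y_{k_1}$ and
$y_{k_{-1}}$, respectively. Each of $a,u,v$ is thus a constant $\pm1$ or has the
form $\pm C_\ell(x)$ with $\ell\notin S$. So each of $u,au,v,av$ has the form
$\pm C_Q(x)$ with $|Q|\le2$ and $Q\cap S=\varnothing$. By the triangle
inequality, one of these four sets satisfies $|\E_x[x_iC_Q(x)]|\ge\eps/2$.
\end{proof}

The second lemma turns correlations into a bound on dimension.

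\begin{lemma}\label{lem:trace}
Let $A_1,\dots,A_n$ be real symmetric $N\times N$ matrices with $\|A_i\|\le1$,
and let $w(x)\in\mathbb{R}^N$ be a unit vector for each $x\in\pmo^n$. If
$\E_x[x_i\,w(x)^{\top}A_iw(x)]\ge\gamma>0$ for every $i$, then
$N\ge e^{\gamma^2n/2}$.
\end{lemma}

\begin{proof}
Let $B=\sum_ix_iA_i$. Its largest eigenvalue is at least $w(x)^\top Bw(x)$, so
by Jensen's inequality
\[
\E\tr e^{\gamma B}\;\ge\;\E\,e^{\gamma\,w(x)^\top Bw(x)}\;\ge\;e^{\gamma^2n}.
\]
On the other hand, every product of the $A_i$ has norm at most $1$, and hence
trace at most $N$. Every monomial in the $x_i$ has expectation $0$ or $1$. Thus,
for each integer $r\ge0$,
\[
\E\tr B^r=\sum_{i_1,\dots,i_r}\E[x_{i_1}\cdots x_{i_r}]\,
\tr(A_{i_1}\cdots A_{i_r})\;\le\;N\,\E\bigl[(x_1+\dots+x_n)^r\bigr].
\]
Multiplying by $\gamma^r/r!$ and summing over $r$ gives
$\E\tr e^{\gamma B}\le N(\cosh\gamma)^n\le Ne^{\gamma^2n/2}$. The lemma follows
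by comparing the two bounds.
\end{proof}

We can now prove the theorem, which we restate.

\mainthm*

\begin{proof}
For each $i$, let $M_i$ be a maximal family of pairwise disjoint sets that are
good for $i$. Its union meets every good set, so by Lemma~\ref{lem:splice} it
has more than $\delta m$ elements. Hence $|M_i|\ge\delta m/2$.

Append $m$ ones to the codeword and normalize, obtaining the unit vector
$w(x)=(C(x),1,\dots,1)/\sqrt{2m}$. View each singleton $\{j\}\in M_i$ as the
pair $\{j,m+j\}$. Then $M_i$ is a matching on $[2m]$, and the edge $\{j,k\}$
coming from $Q$ satisfies $w_j(x)w_k(x)=C_Q(x)/(2m)$. Let $A_i$ be the adjacency
matrix of this matching, with that edge given the sign of $\E[x_iC_Q(x)]$. The
matrix $A_i$ is symmetric and has at most one nonzero entry, $\pm1$, in each
row, so $\|A_i\|\le1$. Moreover,
\[
\E\bigl[x_i\,w(x)^\top A_iw(x)\bigr]
=\frac1m\sum_{Q\in M_i}\bigl|\E[x_iC_Q(x)]\bigr|\;\ge\;\frac{\delta\eps}{4}.
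\]
Lemma~\ref{lem:trace}, with $N=2m$ and $\gamma=\delta\eps/4$, gives
$2m\ge\exp(\delta^2\eps^2n/32)$.
\end{proof}

\subsection{Decoders with imperfect completeness}\label{sec:imperfect}

\impprop*

\begin{proof}
In the proof of Lemma~\ref{lem:splice}, the probability in \eqref{eq:differ} is
now at most $1-\alpha$. We show that the probability in \eqref{eq:agree} is at
least $c^2/2$. Their difference is then at least $\eps$, and the rest of
Section~\ref{sec:main} applies unchanged.

Condition on $T$ and on $x_i=z_i=b$. Under this conditioning, for $a\in\pmo$ put
\[
p_a=\Pr[C_j(x)=a],\qquad r_a=\Pr[C_j(x)=a\text{ and }T(C(x))=b]\le p_a .
\]
If $C_j(x)=C_j(z)=a$, then $T(y)$ equals $T(C(z))$ when $k_a\in S$, and
$T(C(x))$ when $k_a\notin S$. In both cases, independence shows that the event
``$C_j(x)=C_j(z)=a$ and $T(y)=b$'' has probability $p_ar_a$. Therefore
\[
\Pr[T(y)=b]\;\ge\;p_1r_1+p_{-1}r_{-1}\;\ge\;r_1^2+r_{-1}^2
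\;\ge\;\tfrac12(r_1+r_{-1})^2 .
\]
The average of $r_1+r_{-1}$ over $T$ and $b$ is $\Pr[T(C(x))=x_i]\ge c$. By
convexity, the average of the right-hand side is at least $c^2/2$.
\end{proof}

\end{document}
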